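\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfl}{{\boldsymbol{\ell}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Colouring random graphs: A short proof for tame colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckel and Panagiotou bounded from below the probability that the dense random graph $G_{n,m}$ has a colouring with prescribed class sizes, provided that these sizes form a \emph{tame} profile. We give a short, self-contained proof of their theorem, with the same bound and under somewhat weaker hypotheses. The enumeration of pairs of colourings by their overlap is replaced by two elementary product expansions.

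As an application, we show that the least number of colours in a colouring whose classes are at least two vertices smaller than the typical independence number is concentrated on two consecutive values, for every fixed edge density $p\le 1-1/e$. Heckel and Panagiotou proved this for $p=1/2$ with the help of numerical computations, which are no longer needed.
\end{abstract}

\section{Introduction}

Let $p\in(0,1)$ be fixed, and write
\[
N=\binom n2,\qquad m=\lfloor pN\rfloor,\qquad q=1-p,\qquad b=1/q .
\]
We consider two random graphs on $[n]$: in $G_{n,p}$ the edges appear independently with probability $p$, and $G_{n,m}$ is uniform among the graphs with $m$ edges. The subscripts in $\Pb_p,\E_p$ and $\Pb_m,\E_m$ indicate the model. An event holds \emph{with high probability (whp)} if its probability tends to $1$ as $n\to\infty$. We write $x\lesssim y$ for $x\le(1+o(1))y$, and $(r)_j=r(r-1)\cdots(r-j+1)$.

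\paragraph{Some History.}
Bollob\'as~\cite{Bol} showed that whp $\chi(G_{n,p})\sim n/(2\log_b n)$, and Heckel~\cite{H18} determined the average class size of an optimal colouring up to $o(1)$. This size is within a constant of the independence number, which by a theorem of Bollob\'as and Erd\H{o}s~\cite{BE} is whp $\lfloor\alpha_0+o(1)\rfloor$, where
\[
\alpha_0=2\log_b n-2\log_b\log_b n+2\log_b(e/2)+1 .
\]
We set $\alpha=\lfloor\alpha_0\rfloor$. The fluctuations of $\chi(G_{n,1/2})$ have order at most $\sqrt n$ by a result of Shamir and Spencer~\cite{SS}. Following work of Heckel~\cite{H21}, Heckel and Riordan~\cite{HR} proved that they reach $n^{1/2-o(1)}$ for infinitely many $n$.

The Zigzag Conjecture (see~\cite{HR}) attributes these fluctuations to the independent sets of sizes $\alpha$ and $\alpha-1$. Heckel and Panagiotou~\cite{HP} gave strong evidence for this. Call a colouring \emph{$a$-bounded} if its classes have at most $a$ vertices, and let $\chi_a(G)$ be the least number of colours in such a colouring of $G$. They proved that, for $p=1/2$, whp $\chi_{\alpha-2}(G_{n,m})$ takes one of two consecutive values. This is an application of their main result~\cite[Theorem~2.5]{HP}, a lower bound on the probability that a colouring with a given tame profile exists. From the same result they derived bounds on $\chi_{\alpha-1}(G_{n,1/2})$ and two-point concentration of the equitable chromatic number.

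\paragraph{Our Results.}
Our main purpose is to give a short proof of~\cite[Theorem~2.5]{HP}. We state it, with slightly weaker hypotheses, as Theorem~\ref{thm:general}. The proof uses no result from~\cite{HP}. We also give a short route from the general theorem to its first application, and extend that application beyond $p=1/2$.

\begin{theorem}\label{thm:twopoint}
Let $0<p\le 1-1/e$ be fixed. Let $k^*$ be the least $k$ for which the expected number of unordered $(\alpha-2)$-bounded colourings of $G_{n,m}$ with exactly $k$ classes is at least $1/n$. Then, whp,
\[
\chi_{\alpha-2}(G_{n,m})\in\{k^*,k^*+1\}.
\]
\end{theorem}

The other two applications follow from Theorem~\ref{thm:general} as in~\cite{HP}, and we do not revisit them.

\paragraph{Comparison with Earlier Proofs.}
We keep three ideas from~\cite{HP}. We apply the second moment method only to colourings that meet all large independent sets in a typical way. We classify pairs of colourings by the fraction $\lambda$ of vertices in common classes. Finally, as already in~\cite{H20}, we use the fixed number of edges to cancel the contribution of intersections of size two.

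The second moment calculation itself is different. In~\cite{HP}, pairs of colourings are counted according to a three-parameter sequence of intersection numbers, using McKay's enumeration of $0$-$1$ matrices~\cite{McKay}. Five ranges of $\lambda$ are treated, two of which need their own estimates for the number of partial colourings. Here there are three ranges and no such enumeration. For $\lambda\le1-\delta$ we expand a product over the intersections of classes. When $\lambda<\delta$, this expansion treats common classes like any other intersection, and one generating function gives both the main term and the error term. For $\lambda>1-\delta$ we let each vertex choose its new class independently, which turns the sum into a product over the vertices. Partial colourings then enter only through the hypothesis of the theorem.

The closest later work concerns the cochromatic number. Heckel~\cite{H24} imports the second moment bounds of~\cite{HP}. Petkov~\cite{Pet} gives a separate argument for five consecutive class sizes, bounding the normalised second moment by $\exp(o(n/\ln^4n))$, which is much coarser than what is needed here. He views overlaps through the configuration model and uses that large intersections form a matching. Both points of view appear below as well.

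\paragraph{Outline.}
Section~\ref{sec:general} states the general theorem and Section~\ref{sec:prelim} collects a few estimates. In Section~\ref{sec:overview} we define the random variable $Z$, whose first and second moments are treated in Sections~\ref{sec:first} and~\ref{sec:second}. This completes the proof of Theorem~\ref{thm:general}. Sections~\ref{sec:optimal} and~\ref{sec:twopoint} serve only to deduce Theorem~\ref{thm:twopoint}.

\section{Tame colourings and the general result}\label{sec:general}

\subsection{Colouring profiles}

A \emph{partial partition} is an unordered family of disjoint non-empty subsets of $[n]$, called its \emph{classes}. Its \emph{profile} is the sequence $\bfl=(\ell_u)_u$, where $\ell_u$ is the number of classes of size $u$. We write $\lambda_u=u\ell_u/n$ and $\lambda=\sum_u\lambda_u$, and call the profile \emph{complete} if $\lambda=1$. Complete profiles are denoted by $\bfk=(k_u)_u$, with $\kappa_u=uk_u/n$ and $k=\sum_uk_u$. The relation $\bfl\le\bfk$ is meant coordinatewise.

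Let $\cP_\bfl$ be the set of partial partitions with profile $\bfl$. Let $\bar X_\bfl$ count those that are \emph{colourings} of the random graph, meaning that all their classes are independent. Then
\begin{equation}\label{eq:exp}
|\cP_\bfl|=\frac{(n)_{\lambda n}}{\prod_u u!^{\ell_u}\ell_u!},\qquad
\E_p[\bar X_\bfl]=|\cP_\bfl|\,q^{f_\bfl},\qquad\text{where}\quad f_\bfl=\sum_u\binom u2\ell_u .
\end{equation}
We also write $\mu_u=\binom nu q^{\binom u2}$ for the expected number of independent $u$-sets in $G_{n,p}$.

\subsection{Tame colourings}

Let $a=\alpha_0-O(1)$ be a sequence of integers, and let $\bfk=\bfk(n)$ be complete profiles with $k_u=0$ for $u>a$. In~\cite{HP}, $\bfk$ is called \emph{tame} if $a\le\alpha$, if $\E_m[\bar X_\bfk]$ satisfies a lower bound weaker than~\eqref{eq:H2} below, and if there is an increasing function $\gamma$ tending to infinity such that, for large $n$,
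\begin{equation}\label{eq:tame}
\kappa_u<b^{-(\alpha-u)\gamma(\alpha-u)}\qquad\text{for all }1\le u\le a .
\end{equation}
We need only the following consequence.

\begin{definition}
The sequence $\bfk$ is \emph{weakly tame} if there are integers $u^*\sim a$ such that $k_u=0$ unless $u^*\le u\le a$, and
\begin{equation}\label{eq:weak}
\sum_u b^{a-u}k_u=O(k).
\end{equation}
\end{definition}

Tame profiles are weakly tame. Indeed, if $k_u\ge1$, then~\eqref{eq:tame} gives $(\alpha-u)\gamma(\alpha-u)\le\log_bn$, so $\alpha-u=o(\ln n)$. Hence $\kappa_u=(1+o(1))k_u/k$ uniformly in $u$, and~\eqref{eq:weak} follows because $\sum_j b^{j-j\gamma(j)}$ converges.

\subsection{The general result}

\begin{theorem}\label{thm:general}
Fix $p\in(0,1)$ and $\varepsilon>0$. Let $a=\alpha_0-O(1)$ be integers with
\begin{equation}\label{eq:H1}
\mu_a\ge n^{1+\varepsilon},
\end{equation}
and let $\bfk$ be a weakly tame sequence of complete $a$-bounded profiles with
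\begin{equation}\label{eq:H2}
\ln\E_m[\bar X_\bfk]\gg\ln n .
\end{equation}
Assume that for each fixed $\delta>0$ and all large $n$, every profile $\bfl\le\bfk$ with $\delta\le\lambda\le1-\delta$ satisfies
\begin{equation}\label{eq:H3}
\E_p[\bar X_\bfl]\ge\exp(\ln^4n)\prod_u\binom{k_u}{\ell_u}^2 .
\end{equation}
Then
\[
\Pb_m(\bar X_\bfk>0)\gtrsim\exp\Big(-\frac{k_a^2}{\mu_a}-O(M_1)\Big),
\qquad\text{where}\quad M_1=\frac{k_a^4\ln^2n}{n\mu_a^2}.
\]
\end{theorem}

Theorem~2.5 of~\cite{HP} is the same statement with `tame' in place of `weakly tame' and with $\ln^6n$ in place of $\ln^4n$, so it is contained in Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:second} we assume the hypotheses of Theorem~\ref{thm:general}, with $\varepsilon<1$ and $n$ large. All estimates are uniform over the stated ranges. Put $f=f_\bfk$. We have
\begin{equation}\label{eq:basic}
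a\sim2\log_bn,\qquad q^{a/2}=\Theta(a/n),\qquad k\sim n/a,\qquad f\sim an/2 .
\end{equation}
By~\eqref{eq:weak}, every $\pi\in\cP_\bfk$ therefore satisfies
\begin{equation}\label{eq:sumq}
\sum_{V\in\pi}q^{|V|}=O(kq^a)=O(a/n).
\end{equation}
For $u^*\le u\le a$, the ratio $\mu_{u-1}/\mu_u=ub^{u-1}/(n-u+1)$ lies between $n^{1-o(1)}$ and $n$. Moreover, $\mu_a\le(enq^{(a-1)/2}/a)^a=n^{O(1)}$. Hence
\begin{equation}\label{eq:mu}
\mu_a\,n^{(1-o(1))(a-u)}\le\mu_u\le n^{a-u+O(1)}\qquad\text{for }u^*-1\le u\le a .
\end{equation}
We will also use the standard inequality
\begin{equation}\label{eq:falling}
(r)_j\ge r^je^{-j^2/r}\ge(r/e)^j\qquad\text{for }0\le j\le r,
\end{equation}
which holds because $\sum_{i<j}\ln(1-i/r)\ge\int_0^j\ln(1-y/r)\,dy=-j-(r-j)\ln(1-j/r)\ge-j^2/r$.

Let $Q(j)=\prod_{0\le i<j}\big(1-\frac m{N-i}\big)$ be the probability that $j$ given pairs are all non-edges of $G_{n,m}$, so that $\E_m[\bar X_\bfk]=|\cP_\bfk|\,Q(f)$. Define
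\[
\beta=\Big(1-\frac m{N-2f}\Big)^{-1}=b\Big(1+O\Big(\frac{\ln n}n\Big)\Big),
\qquad D=\frac{2(b-1)f^2}{n^2}=\Theta(\ln^2n).
\]

\begin{lemma}\label{lem:Q}
The following hold.
\begin{enumerate}[a)]
\item If $i\ge1/p$, then $Q(i+j)\le q^jQ(i)$.
\item If $j=O(n\ln n)$, then $Q(j)\sim q^j\exp(-(b-1)j^2/n^2)$.
\item If $0\le g\le f$, then $Q(2f-g)/Q(f)^2\lesssim e^{-D}\beta^g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ge1/p$ we have $m\ge p(N-i)$, which gives a). For $i=O(n\ln n)$ we have
\[
1-\frac m{N-i}=q\exp\Big(-\frac{(b-1)i}N+O\Big(\frac{\ln^2n}{n^2}\Big)\Big),
\]
and multiplying over $i<j$ gives b). Every factor of $Q(2f)$ is at least $1/\beta$, so $Q(2f-g)\le\beta^gQ(2f)$. Now c) follows from b).
\end{proof}

\section{Proof overview for Theorem~\ref{thm:general}}\label{sec:overview}

Let $\pi\in\cP_\bfk$, and let $S\subseteq[n]$ with $u^*\le|S|\le a$. The \emph{cells} of $S$ with respect to $\pi$ are the non-empty sets $S\cap V$ with $V\in\pi$. The \emph{excess} of $S$ is $|S|$ minus the number of its cells. If $S$ has excess $d$ and its cells have sizes $x_1,x_2,\ldots\le x$, then the number of pairs inside its cells is
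\begin{equation}\label{eq:inside}
\sum_i\binom{x_i}2\le\frac x2\sum_i(x_i-1)=\frac{xd}2 .
\end{equation}
By~\eqref{eq:mu} we can fix a positive integer $K$ such that
\begin{equation}\label{eq:K}
\mu_u\le n^{K(a-u+1)/4-1}\qquad\text{for }u^*\le u\le a .
\end{equation}
We call $S$ \emph{scattered} if its excess is at most $K(a-|S|+1)$. Let $L=\lceil\ln^{5/2}n\rceil$.

\begin{definition}
A colouring $\pi\in\cP_\bfk$ of a graph is \emph{good} if both of the following hold.
\begin{itemize}
\item[(G1)] Every independent set $S$ with $u^*\le|S|\le a$ is scattered or satisfies $|S\setminus V|\le1$ for some $V\in\pi$.
\item[(G2)] There are at most $L$ pairs $(v,V)$ such that $V\in\pi$, $v\notin V$, and $v$ has at most one neighbour in $V$.
\end{itemize}
\end{definition}

These are cruder versions of the conditions in~\cite[\S4]{HP}. Let $Z$ be the number of good colourings of $G_{n,m}$. Since $\Pb_m(\bar X_\bfk>0)\ge\Pb_m(Z>0)\ge\E_m[Z]^2/\E_m[Z^2]$, Theorem~\ref{thm:general} follows from the next two propositions.

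\begin{proposition}\label{prop:first}
$\E_m[Z]\sim\E_m[\bar X_\bfk]$.
\end{proposition}

\begin{proposition}\label{prop:second}
$\E_m[Z^2]/\E_m[\bar X_\bfk]^2\lesssim\exp\big(k_a^2/\mu_a+O(M_1)\big)$.
\end{proposition}

\section{The first moment}\label{sec:first}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Fix $\pi\in\cP_\bfk$ and condition on $\pi$ being a colouring. We show that whp it is good. By Lemma~\ref{lem:Q}a), any $j$ given pairs that join different classes are all non-edges with probability at most $q^j$.

By~\eqref{eq:sumq}, the expected number of pairs in (G2) is at most $n\sum_V|V|q^{|V|-1}=O(a^2)=o(L)$. So (G2) holds whp.

For (G1), consider sets $S$ of size $u\in[u^*,a]$ and excess $d$ whose largest cell has size $x$.

First take $x\le2a/3$. We specify $S$ by choosing one vertex from each of its $u-d$ cells, and then $d$ further vertices from the at most $a^2$ vertices in the classes already met. We have $\binom n{u-d}\le(2a/n)^d\binom nu$. So by~\eqref{eq:inside}, for given $u$ and $d$, the expected number of such independent sets is at most
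\[
\binom n{u-d}a^{2d}q^{\binom u2-ad/3}\le\mu_u\Big(\frac{2a^3b^{a/3}}n\Big)^d\le\mu_un^{-d/4}.
\]
If $d>K(a-u+1)$, this is at most $1/n$ by~\eqref{eq:K}.

Now take $x>2a/3$ and $y:=u-x\ge2$. Since $a-u=o(a)$, there are at most $k\binom ax\le k\binom a{a-u}a^y\le n^{1+o(1)}a^y$ choices for the largest cell. So for given $x$ and $y$, the expected number of such independent sets is at most
\[
n^{1+o(1)}(anq^x)^y .
\]
If $2\le y\le5$, then $x\sim a$ and $anq^x=n^{-1+o(1)}$. If $y\ge6$, we use $anq^x\le n^{-1/3+o(1)}$. In both cases the expectation is at most $n^{-1+o(1)}$.

Summing over the $O(a^2)$ choices of $(u,d)$ and $(x,y)$ shows that (G1) holds whp.
\end{proof}

\section{The second moment}\label{sec:second}

\subsection{Relevant pairs}

Call $\pi,\sigma\in\cP_\bfk$ a \emph{relevant} pair if there is a graph of which both are good colourings. The \emph{cells} of the pair are the non-empty sets $V\cap W$ with $V\in\pi$ and $W\in\sigma$. Let $g$ be the number of vertex pairs lying inside cells, and let $\lambda n$ be the number of vertices in classes common to $\pi$ and $\sigma$. Put
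\[
h=K(a-u^*+1)+1=o(a).
\]
We call a cell $V\cap W$ \emph{large} if it has more than $h$ vertices, and then call $V$ and $W$ \emph{partners}.

\begin{lemma}\label{lem:structure}
Every relevant pair has the following properties.
\begin{enumerate}[a)]
\item Partners $V,W$ satisfy $|V\setminus W|\le1$ and $|W\setminus V|\le1$. In particular, each class has at most one partner, and large cells have at least $u^*-1$ vertices. A class without a partner is scattered with respect to the other partition.
\item At most $2L$ large cells are not common classes.
\item At most $\lambda n+o(n)$ vertices lie in cells of size at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of excess $d$ has no cell with more than $d+1$ vertices, so a scattered set has no large cell. Thus a) follows from (G1) for $\pi$ and for $\sigma$.

If $V\ne W$ are partners, then $W\setminus V$ or $V\setminus W$ consists of a single vertex $v$. In the first case $v$ has no neighbour in $V\cap W$, so $(v,V)$ is counted in (G2) for $\pi$. In the second case $(v,W)$ is counted in (G2) for $\sigma$. This gives b).

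A set of excess $d$ has at most $2d$ vertices in cells of size at least $2$. So the number in c) is at most $\lambda n+2La+2hk=\lambda n+o(n)$.
\end{proof}

From now on $\pi\in\cP_\bfk$ is fixed, $\sigma$ is a uniformly random element of $\cP_\bfk$, and $\mathbf P,\mathbf E$ refer to the choice of $\sigma$. Two given partitions are both colourings with probability $Q(2f-g)$. Hence, by symmetry,
\[
\frac{\E_m[Z^2]}{\E_m[\bar X_\bfk]^2}\le
\mathbf E\Big[\mathbf 1_{\{(\pi,\sigma)\text{ relevant}\}}\frac{Q(2f-g)}{Q(f)^2}\Big]=R_1+R_2+R_3,
\]
where $R_1$, $R_2$ and $R_3$ are the contributions of $\lambda<\delta$, of $\delta\le\lambda\le1-\delta$ and of $\lambda>1-\delta$. Here $\delta>0$ is a sufficiently small constant. Together with~\eqref{eq:H2}, the following three lemmas imply Proposition~\ref{prop:second}.

\begin{lemma}\label{lem:R1}
If $\delta$ is small enough, then $R_1\lesssim\exp\big(k_a^2/\mu_a+O(M_1)\big)$.
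\end{lemma}

\begin{lemma}\label{lem:R2}
For every fixed $\delta$, we have $R_2=o(1)$.
\end{lemma}

\begin{lemma}\label{lem:R3}
If $\delta$ is small enough, then $R_3\le n^{O(1)}/\E_m[\bar X_\bfk]$.
\end{lemma}

\subsection{Expanding over the cells}

A \emph{block} is a subset of a class of $\pi$ whose size lies in $[2,h]\cup[u^*-1,a]$. A \emph{pattern} $\cS$ is a family of disjoint blocks, and $\|\cS\|$ is the number of vertices it covers. For a relevant pair, all cells of size at least $2$ are blocks. Writing $\beta_x=\beta^{\binom x2}-1$, we therefore have
\begin{equation}\label{eq:expand}
\beta^g=\prod_{S\text{ cell}}(1+\beta_{|S|})=\sum_{\cS}\prod_{S\in\cS}\beta_{|S|},
\end{equation}
where the sum is over the patterns consisting of cells.

Let $s_x=\sum_{V\in\pi}\binom{|V|}x$. Give a block $S$ of size $x$ the weight $w(S)=\beta_x\,x!\,s_x/n^x$, and put $w(\cS)=\prod_{S\in\cS}w(S)$. The next lemma is the usual configuration model estimate.

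\begin{lemma}\label{lem:pattern}
Let $I\subseteq\pi$ be a set of classes, possibly empty, and let $U$ be the set of the $n'$ vertices not covered by $I$. If $\cS$ is a pattern inside $U$ with $\|\cS\|=j$, then
\[
\mathbf P\big(\text{every $S\in\cS$ is a cell}\mid I\subseteq\sigma\big)\prod_{S\in\cS}\beta_{|S|}\le\frac{n^j}{(n')_j}\,w(\cS).
\]
\end{lemma}

\begin{proof}
Given $I\subseteq\sigma$, the partition $\sigma\setminus I$ is distributed as the preimage of $\pi\setminus I$ under a uniformly random permutation of $U$. The restriction of this permutation to the $j$ vertices of $\cS$ is uniform among $(n')_j$ injections. At most $\prod_{S\in\cS}|S|!\,s_{|S|}$ of these map each $S\in\cS$ into a class of $\pi$.
\end{proof}

For each block size $x$, let $T_x=\beta_x\,x!\,s_x^2/n^x$ be the total weight of the blocks of size $x$, and let $T=\sum_xT_x$ be the total weight of all blocks.

\begin{lemma}\label{lem:T}
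We have $T_2=D+o(1)$, and $\sum_{3\le x\le h}T_xz^x=o(1)$ for every constant $z\ge1$. Moreover,
\[
T\le D+k_a^2/\mu_a+o(1)=O(n^{1-\varepsilon}).
\]
\end{lemma}

\begin{proof}
As $s_2=f$, we have $T_2=2(\beta-1)f^2/n^2=D+o(1)$. For $3\le x\le h$,
\[
T_xz^x\le k^2\big(za^2\beta^{h}/n\big)^x\le n^{2-(1-o(1))x}\le n^{-1+o(1)} .
\]
For $u^*-1\le x\le a$, the estimate for $\beta$ and the bound $\mu_x\le n^xq^{\binom x2}/x!$ give
\[
T_x\le\big(1+O(n^{-1}\ln^3n)\big)\,s_x^2/\mu_x .
\]
Since $s_a=k_a$, and $k_a^2/\mu_a\le n^{1-\varepsilon}$ by~\eqref{eq:H1}, we get $T_a\le k_a^2/\mu_a+o(1)$. For $x<a$ we use $s_x\le na^{a-x}$ and~\eqref{eq:mu} to get $T_x\le n^{1-\varepsilon-(1-o(1))(a-x)}\le n^{-\varepsilon+o(1)}$. There are at most $a$ values of $x$, so the claims follow.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:R1}}

Let $\delta<1/2$ be so small that $e^{2\delta a}\le n^{\varepsilon/2}$. Let $c_j$ be the total weight of the patterns with $\|\cS\|=j$. If $\lambda<\delta$, then by Lemma~\ref{lem:structure}c) every pattern in~\eqref{eq:expand} has $\|\cS\|\le2\delta n$. So Lemma~\ref{lem:Q}c), Lemma~\ref{lem:pattern} with $I=\emptyset$, and~\eqref{eq:falling} give
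\begin{equation}\label{eq:R1}
R_1\lesssim e^{-D}\sum_{j\le2\delta n}c_je^{j^2/n}.
\end{equation}
Dropping the requirement that the blocks of a pattern are disjoint, we see that for all $\theta\ge0$,
\begin{equation}\label{eq:gf}
\sum_jc_je^{\theta j}\le\prod_{S\text{ block}}\big(1+w(S)e^{\theta|S|}\big)\le\exp\big(Te^{a\theta}\big).
\end{equation}
Put $j_0=4aT$, and note that $aj_0/n=o(1)$. By~\eqref{eq:gf} with $\theta=j_0/n$,
\[
\sum_{j\le j_0}c_je^{j^2/n}\le\exp\big(Te^{aj_0/n}\big)=\exp\big(T+O(a^2T^2/n)\big).
\]
For $j_0\le j\le2\delta n$, we apply~\eqref{eq:gf} with $\theta=j/n+1/a$ and obtain
\[
c_je^{j^2/n}\le\exp\big(Te^{1+aj/n}-j/a\big).
\]
The exponent is convex in $j$. At $j=j_0$ it equals $(e-4+o(1))T\le-T$. At $j=2\delta n$ it is at most $O(n^{1-\varepsilon/2})-2\delta n/a\le-T$. So these terms add up to at most $ne^{-T}$, which is $o(1)$ because $T\ge T_2=\Theta(\ln^2n)$.

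By Lemma~\ref{lem:T}, we have $T-D\le k_a^2/\mu_a+o(1)$ and $a^2T^2/n=O(M_1)+o(1)$. The lemma now follows from~\eqref{eq:R1}.\qed

\subsection{Proof of Lemma~\ref{lem:R2}}

Fix $I\subseteq\pi$ with profile $\bfl$, where $\delta\le\lambda\le1-\delta$, and put $B_\bfl=\prod_u\binom{k_u}{\ell_u}$. Every $\sigma$ contains exactly $B_\bfl$ members of $\cP_\bfl$. So by symmetry and~\eqref{eq:exp},
\begin{equation}\label{eq:common}
\beta^{f_\bfl}\,\mathbf P(I\subseteq\sigma)=\frac{\beta^{f_\bfl}B_\bfl}{|\cP_\bfl|}=e^{O(\ln^2n)}\frac{B_\bfl}{\E_p[\bar X_\bfl]} .
\end{equation}
Let $A_I$ be the event that $(\pi,\sigma)$ is relevant and its set of common classes is exactly $I$. On $A_I$, expand $\beta^{g-f_\bfl}$ as in~\eqref{eq:expand} over the cells outside $I$. By Lemma~\ref{lem:structure}b), each pattern that occurs has at most $2L$ blocks of size greater than $h$. Since $n'\ge\delta n$, inequality~\eqref{eq:falling} gives $n^j/(n')_j\le z^j$ with $z=e/\delta$. Hence, by Lemmas~\ref{lem:pattern} and~\ref{lem:T},
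\[
\mathbf E\big[\mathbf 1_{A_I}\beta^{g-f_\bfl}\mid I\subseteq\sigma\big]
\le\exp\Big(\sum_{2\le x\le h}T_xz^x\Big)\,(1+Tz^a)^{2L}=e^{O(L\ln n)} .
\]
Multiply this by~\eqref{eq:common}, and sum over the $B_\bfl$ choices of $I$ and the at most $n^a$ choices of $\bfl$. By Lemma~\ref{lem:Q}c) and~\eqref{eq:H3},
\[
R_2\le e^{O(L\ln n)}\sum_{\bfl}\frac{B_\bfl^2}{\E_p[\bar X_\bfl]}\le\exp\big(O(\ln^{7/2}n)-\ln^4n\big)=o(1),
\]
as required.\qed

\subsection{Proof of Lemma~\ref{lem:R3}}

By Lemma~\ref{lem:Q}a), we have $Q(2f-g)\le q^{f-g}Q(f)$. As $|\cP_\bfk|\,Q(f)=\E_m[\bar X_\bfk]$, it is enough to show that
\begin{equation}\label{eq:goal}
\sum_\sigma q^{f-g}\le n^{O(1)},
\end{equation}
where the sum is over all $\sigma$ such that $(\pi,\sigma)$ is relevant and $\lambda>1-\delta$. Note that $f-g=\sum_{W\in\sigma}r(W)$, where $r(W)$ is the number of pairs in $W$ that join different classes of $\pi$. Below, $C_1,C_2,\ldots\ge1$ are constants that do not depend on $\delta$.

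Fix the set $J\subseteq\pi$ of classes without a partner, and put $t=|J|$ and $\tau=ta/n$. Since $tu^*\le\delta n$, we have $\tau\le2\delta\le1$. Exactly $t$ classes of $\sigma$ have no partner, so we may extend the partner relation to a bijection from $\sigma$ to $\pi$. For a vertex $v$, let $\phi(v)\in\pi$ be the image of the class of $\sigma$ containing $v$. The map $\phi:[n]\to\pi$ determines $\sigma$. For $v\in[n]$ and $V\in\pi$, define
\[
\omega(v,V)=
\begin{cases}
1&\text{if }V\notin J\text{ and }v\in V,\\
q^{|V|-1}&\text{if }V\notin J\text{ and }v\notin V,\\
a/n&\text{if }V\in J .
\end{cases}
\]
We claim that
\begin{equation}\label{eq:claim}
q^{f-g}\le\big(C_1\tau^{-3/4}\big)^{ta}\prod_{v\in[n]}\omega(v,\phi(v)),
\end{equation}
where the first factor is read as $1$ if $t=0$.

If $W\in\sigma$ has a partner $V$, then either $W\subseteq V$ and $r(W)=0$, or $|W\setminus V|=1$ and $r(W)=|V\cap W|\ge|V|-1$. In both cases $q^{r(W)}\le\prod_{v\in W}\omega(v,V)$.

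If $W\in\sigma$ has no partner and $|W|=u$, then $W$ is scattered. By~\eqref{eq:inside}, at most $hK(a-u+1)/2\le u(a-u+1)/4$ of its pairs lie inside cells. Thus
\[
r(W)\ge\binom u2-\frac{u(a-u+1)}4=\frac{au}2-\frac{3u(a-u+1)}4,
\]
and~\eqref{eq:basic} gives $q^{r(W)}\le(a/n)^u\,C_2^a\,(b^{a-u})^{3a/4}$. By the inequality of arithmetic and geometric means and~\eqref{eq:weak}, the product of $b^{a-|W|}$ over these $t$ classes is at most
\[
\Big(\frac1t\sum_{W\in\sigma}b^{a-|W|}\Big)^t\le(C_3/\tau)^t .
\]
Multiplying the bounds for all $W\in\sigma$ proves~\eqref{eq:claim}.

We now sum over \emph{all} maps $\phi:[n]\to\pi$. Let $U$ be the union of the classes in $J$. By~\eqref{eq:sumq},
\begin{equation}\label{eq:product}
\sum_\phi\prod_v\omega(v,\phi(v))=\prod_v\sum_{V\in\pi}\omega(v,V)\le\prod_v\Big(\mathbf 1_{\{v\notin U\}}+\tau+\frac{C_4a}n\Big).
\end{equation}
For $t=0$ this is at most $e^{C_4a}=n^{O(1)}$. For $t\ge1$ we have $a/n\le\tau$ and $0.95ta\le|U|\le ta$, so~\eqref{eq:product} is at most
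\[
(1+C_5\tau)^n(C_5\tau)^{|U|}\le\big(C_6\tau^{0.95}\big)^{ta}.
\]
There are at most $n^t\le C_7^{ta}$ sets $J$ of size $t$. By~\eqref{eq:claim}, their total contribution to~\eqref{eq:goal} is at most $(C_8\tau^{1/5})^{ta}$, which is at most $2^{-t}$ if $\delta$ is small enough. Summing over $t$ gives~\eqref{eq:goal}.\qed

\medskip
This completes the proof of Proposition~\ref{prop:second}, and hence of Theorem~\ref{thm:general}.

\section{Optimal profiles}\label{sec:optimal}

We turn to Theorem~\ref{thm:twopoint}. From now on $p\le1-1/e$, so that $\ln b\le1$, and $a=\alpha-2$. Put
\begin{equation}\label{eq:rho}
\rho=a-\alpha_0+1+\frac2{\ln b},\qquad\text{so that}\qquad0\le\rho\le\frac2{\ln b}-1 .
\end{equation}

\subsection{The expected number of partial colourings}

We begin with the first moment formula of~\cite[Lemma~3.3]{HP}, and include its proof.

\begin{lemma}\label{lem:rate}
Let $u^*\sim a$. Uniformly over all profiles $\bfl$ with class sizes in $[u^*,a]$,
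\[
\frac1n\ln\E_p[\bar X_\bfl]=-(1-\lambda)\ln(1-\lambda)+\frac{\ln b}2\sum_{j\ge0}(j-\rho)\lambda_{a-j}+o(1),
\]
where $0\ln0=0$. The same holds for $\E_m[\bar X_\bfl]$.
\end{lemma}

\begin{proof}
We apply Stirling's formula to~\eqref{eq:exp}. First,
\[
\ln\big((n)_{\lambda n}/n^{\lambda n}\big)=-(1-\lambda)n\ln(1-\lambda)-\lambda n+o(n).
\]
Second, $enq^{(\alpha_0-1)/2}=2\log_bn$, so $n^uq^{\binom u2}/u!=\big((1+o(1))b^{(\alpha_0-u)/2}\big)^u$ for $u^*\le u\le a$. Third, with $\ell=\sum_u\ell_u=O(n/a)$ we have $\ell!/a^\ell\le\prod_u\ell_u!\le\ell!$, so
\[
\ln\prod_u\ell_u!=\ell\ln n+o(n)=\frac{\ln b}2\lambda n+o(n).
\]
These three estimates give the formula, and Lemma~\ref{lem:Q}b) transfers it to $G_{n,m}$.
\end{proof}

The next inequality replaces the numerical estimates in~\cite[\S7.4]{HP}. It is a discrete form of the classical comparison between distributions with increasing failure rate and the exponential distribution, see~\cite{BP}.

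\begin{lemma}\label{lem:logconcave}
Let $(\zeta_j)_{j\ge0}$ be a probability distribution with finite mean $\nu$ such that $\zeta_i\zeta_{j+1}\le\zeta_{i+1}\zeta_j$ for all $i<j$. If $0\le\xi_j\le\zeta_j$ for all $j$ and $\tau=\sum_j\xi_j\in(0,1)$, then
\[
\sum_j(j-\nu)\xi_j<(1+\nu)\,\tau\ln(1/\tau).
\]
\end{lemma}

\begin{proof}
Let $\tau_i=\sum_{j\ge i}\zeta_j$. The hypothesis also holds for $j=i$, and summing it over $j\ge i$ gives $\zeta_i\tau_{i+1}\le\zeta_{i+1}\tau_i$. This is equivalent to $\tau_i\tau_{i+2}\le\tau_{i+1}^2$. As $\tau_0=1$, it follows that $\tau_{s+j}\le\tau_s\tau_j$, and so $\sum_{j\ge s}\tau_j\le(1+\nu)\tau_s$.

Put $H(y)=\sum_{j\ge1}\min(y,\tau_j)$. Then $H$ is continuous, $H(1)=\nu$, and $\sum_jj\xi_j\le H(\tau)$. For $\tau_s<y<\tau_{s-1}$ we have $H(y)/y=s-1+y^{-1}\sum_{j\ge s}\tau_j$, which has derivative greater than $-(1+\nu)/y$. Integrating from $\tau$ to $1$ gives $H(\tau)/\tau-\nu<(1+\nu)\ln(1/\tau)$.
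\end{proof}

\subsection{Properties of optimal profiles}

Call a complete $a$-bounded profile \emph{optimal} if it maximises $\E_m[\bar X_\bfk]$ among all such profiles with the same number of classes. We study optimal profiles by exchanging class sizes, a device also used in~\cite[\S7.5]{HP}.

\begin{lemma}\label{lem:optimal}
Let $0\le a-n/k=O(1)$, let $\bfk$ be an optimal profile with $k$ classes, and write $n_j=k_{a-j}$, with $n_j=0$ for $j\ge a$.
\begin{enumerate}[a)]
\item For $0\le i<j$, we have $b^{j-i}n_in_{j+1}\le(n_{i+1}+2)(n_j+2)$.
\item We have $n_j\le kb^{-j^2/2+O(j)}$. In particular, $\bfk$ is weakly tame.
\item Some complete $a$-bounded profile $\bfk'$ with $k+1$ classes satisfies
\[
\E_m[\bar X_{\bfk'}]\ge(n/a)^ae^{-O(a)}\,\E_m[\bar X_\bfk].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a), we may assume that $n_i,n_{j+1}\ge1$. Replace two classes of sizes $a-i$ and $a-j-1$ by classes of sizes $a-i-1$ and $a-j$. This lowers $f_\bfk$ by $j-i$, so by Lemma~\ref{lem:Q}a) it multiplies $Q(f_\bfk)$ by at least $b^{j-i}$. It does not increase $\prod_uu!^{k_u}$, and it multiplies $\prod_uk_u!$ by at most $(n_{i+1}+2)(n_j+2)/(n_in_{j+1})$. The expectation cannot increase, which gives a).

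Choose $i$ with $n_i$ maximal. Since $\sum_jjn_j=ak-n=O(k)$, Markov's inequality gives $n_i=\Omega(k)$, and hence $i=O(1)$. By a), we have $n_{j+1}\le3b^{i-j}(n_j+2)$ for $j>i$. Once $j$ exceeds a suitable constant, this forces $n_{j+1}=0$ if $n_j=0$, so in every case $n_{j+1}\le9b^{i-j}n_j$. Iterating gives the bound in b). That bound implies~\eqref{eq:weak}, and shows that $n_j=0$ unless $j=O(\sqrt{\ln n})$.

For c), remove one vertex from each of $a$ classes of size $a-i$, and let these vertices form a new class. This lowers $f_\bfk$ by $a(a-i-1)-\binom a2=a^2/2-O(a)$. It multiplies $\prod_uu!^{k_u}$ by $a!/(a-i)^a=O(1)$, and it multiplies $\prod_uk_u!$ by at most $n\big(\frac{n_i+a}{n_i-a}\big)^a=e^{O(a)}$. As $b^{a/2}=\Theta(n/a)$, the claim follows from Lemma~\ref{lem:Q}a).
\end{proof}

\section{Proof of Theorem~\ref{thm:twopoint}}\label{sec:twopoint}

If $\chi_a(G_{n,m})<k^*$, then by splitting classes we find an $a$-bounded colouring with exactly $k^*-1$ classes. By the definition of $k^*$, this has probability less than $1/n$. For the upper bound, we apply Theorem~\ref{thm:general} to an optimal profile $\bfk$ with $k^*+1$ classes.

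For fixed $\eta>0$, the complete profile with $\lceil n/(a-\rho-\eta)\rceil$ classes of as equal sizes as possible is $a$-bounded. Its expected number of colourings is $e^{\Omega(n)}$ by Lemma~\ref{lem:rate}. Therefore
\begin{equation}\label{eq:location}
0\le a-n/k\le\rho+o(1)\qquad\text{for }k\in\{k^*,k^*+1\}.
\end{equation}
So Lemma~\ref{lem:optimal} applies to both values, and $\bfk$ is weakly tame.

There are at most $\binom{k^*+a}a\le(n/a^2)^ae^{O(a)}$ profiles that are $a$-bounded and have $k^*$ classes. An optimal one thus has expectation at least $(a^2/n)^ae^{-O(a)}$. By Lemma~\ref{lem:optimal}c), we get $\E_m[\bar X_\bfk]\ge a^ae^{-O(a)}$, which gives~\eqref{eq:H2}.

Suppose that~\eqref{eq:H3} fails for some $\delta>0$ and profiles $\bfl\le\bfk$, for infinitely many $n$. Pass to a subsequence along which $\rho\to\nu$ and, for every $j$,
\[
\kappa_{a-j}\to\zeta_j,\qquad\kappa_{a-j}-\lambda_{a-j}\to\xi_j .
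\]
Lemma~\ref{lem:optimal}b) allows us to take limits inside all the sums below. Thus $(\zeta_j)$ is a probability distribution, and $\tau=\sum_j\xi_j\in[\delta,1-\delta]$. The mean of $(\zeta_j)$ is at most $\nu$ by~\eqref{eq:location}, and at least $\nu$ by~\eqref{eq:H2} and Lemma~\ref{lem:rate}. Hence Lemma~\ref{lem:rate} gives
\[
\frac1n\ln\E_p[\bar X_\bfl]\longrightarrow\tau\ln(1/\tau)-\frac{\ln b}2\sum_j(j-\nu)\xi_j .
\]
By Lemma~\ref{lem:optimal}a), the distribution $(\zeta_j)$ satisfies the hypothesis of Lemma~\ref{lem:logconcave}. As $1+\nu\le2/\ln b$ by~\eqref{eq:rho}, the limit is positive. But the right-hand side of~\eqref{eq:H3} is at most $\exp(\ln^4n)\,4^{k^*+1}=e^{o(n)}$, a contradiction. So~\eqref{eq:H3} holds.

Finally, by Stirling's formula,
\[
\mu_\alpha\gtrsim\frac1{\sqrt{2\pi\alpha}}\Big(\frac{2\log_bn}\alpha\Big)^\alpha=\Theta\big((\ln n)^{2/\ln b-1/2}\big)\longrightarrow\infty .
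\]
Since $\mu_a=\Theta(n^2/a^2)\,\mu_\alpha$, condition~\eqref{eq:H1} holds, and both $k_a^2/\mu_a$ and $M_1$ tend to $0$. By Theorem~\ref{thm:general}, whp $G_{n,m}$ has a colouring with profile $\bfk$, and then $\chi_a(G_{n,m})\le k^*+1$.\qed

\end{document}
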